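# Bottlenecks in Hyperviscous Burgers Turbulence: A Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-dimensional hyperviscous Burgers equation has a spectral bottleneck for every real dissipativity $\alpha>1$. In any flow with shocks, whether decaying, forced or statistically steady, the compensated energy spectrum exceeds its inertial-range plateau by a factor that does not tend to one as the viscosity vanishes. The threshold $\alpha=1$ is sharp. The bottleneck follows from a one-sided sum rule for the spectrum. We also show that the peak of the root-mean-square compensated spectrum grows at least as $(\alpha/\ln\alpha)^{2/3}$.

## 1. Introduction

Between the inertial and dissipation ranges, the compensated energy spectrum of a turbulent flow usually has a bump, known as the *bottleneck*. It appears in experiments [1] and in direct numerical simulations (DNS) [2]. It becomes much larger when the Laplacian in the dissipation term is replaced by its $\alpha$th power, as is common in computations [3,4]. Phenomenological explanations include the viscous suppression of the cascade [5] and incomplete thermalisation [3].

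The simplest setting for this effect is the Burgers equation. In their overview of turbulence, Pandit, Perlekar and Ray [6, Sec. 6.4] report that this equation has no bottleneck for $\alpha=1$ but does have one with hyperviscosity, and they show DNS for $\alpha=4$ and $\alpha=200$. Here we turn this observation into a theorem for all real $\alpha>1$, arbitrary finite-energy initial data and arbitrary spatially smooth forcing. We assume nothing about the internal structure of shocks, which may be unsteady or chaotic. We do not treat the Navier-Stokes equation.

Section 2 reviews earlier work, and Section 3 defines the model. Section 4 explains the mechanism heuristically. Section 5 states our theorems, Section 6 proves them, and Section 7 concludes.

## 2. Overview of Earlier Work

Analytical studies have concentrated on a single steady shock, whose oscillatory profile was examined by Boyd [7]. Frisch *et al.* [8] linearised the steady boundary-layer equation for integer $\alpha$ and linked these oscillations to the bottleneck. The linear theory cannot tell a bump from a trough, so they determined the sign numerically. They also noted that it does not predict how the amplitude depends on $\alpha$.

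Pauls and Ray [9] described the bump by a linearised solution with two numerically determined parameters. They also derived relations, for the steady layer, that indicate which dissipation terms give a bottleneck. Banerjee [10] used DNS and a linearised fractional equation to argue that $\alpha=1$ is the threshold. For turbulent solutions the evidence has been numerical [3,8].

The rigorous theory of Burgers turbulence [11] concerns $\alpha=1$ and relies on the maximum principle, which fails for $\alpha>1$. Tadmor [12] proved that hyperviscous solutions converge to the entropy solution if they remain uniformly bounded. We know of no earlier proof of a bottleneck for this equation.

## 3. Models

We consider
$$\partial_t v+v\,\partial_x v=-\nu\Lambda^{2\alpha}v+\partial_tW,\qquad \Lambda=(-\partial_x^2)^{1/2},\tag{1}$$
on $\mathbb T=\mathbb R/2\pi\mathbb Z$ for $0\le t\le T$, with $\alpha\ge1$ and $0<\nu\le1$.

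The function $W$ has zero spatial mean, vanishes at $t=0$, and is continuous in $t$ with values in $C^l(\mathbb T)$ for every $l$. This covers decaying turbulence, deterministic forces, and each realisation of a spatially smooth, white-in-time force. The initial data have zero mean and lie in $L^2$. They may depend on $\nu$, provided they converge weakly in $L^2$ as $\nu\to0$.

Equation (1) has a unique global solution, and $w=v-W$ is smooth in $x$ and $C^1$ in $t$ for $t>0$. It has a potential $\phi$, with zero mean at $t=0$, such that
$$\phi_x=w,\qquad \phi_t+\tfrac12v^2=\nu\Lambda^{2\alpha-2}v_x.\tag{2}$$
We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm, $\|v\|_a=\|\Lambda^av\|$, and $\hat v_k=(2\pi)^{-1}\int ve^{-ikx}dx$. Angular brackets denote the time average over a fixed window $[t_0,t_1]\subset(0,T)$.

### 3.1 Shocks and the inertial-range plateau

Let $\phi^0$ be the viscosity solution of $\phi_t+\frac12(\phi_x+W)^2=0$ with the limiting initial data. It is unique by the comparison principle [13], and $u=\phi^0_x+W$ is the entropy solution of the inviscid equation.

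For $\alpha=1$, the maximum principle applied to $w_x$ gives Oleinik's bound
$$v_x\le 2/t+C\big(1+\sup\nolimits_t\|W\|_{C^3}\big),\tag{3}$$
and $u$ inherits it. Thus, away from $t=0$, $u$ is bounded and $u-W$ has bounded variation.

We use the following standard consequences [14]. The jump set $J$ of $u$ is countably rectifiable, and for almost every $t$ its slice consists of the shocks of $u(\cdot,t)$. Near almost every point of $J$, the rescaled field converges in $L^1_{\rm loc}$ to a step from $u_-$ to $u_+$. This step has strength $s=u_--u_+>0$ and speed $c=(u_-+u_+)/2$. We define
$$A_n=\Big\langle\sum_{\rm shocks}s^n\Big\rangle,\qquad n=1,2,3.$$

The compensated spectrum and its running mean are
$$E^c_\nu(k)=4\pi^2k^2\langle|\hat v_k|^2\rangle,\qquad B_\nu(n)=\frac1n\sum_{k=1}^nE^c_\nu(k).$$
Wiener's lemma, applied to the measure $u_x$, shows that the inviscid running mean tends to $A_2$ as $n\to\infty$. By Proposition 5 below, $\lim_{n\to\infty}\lim_{\nu\to0}B_\nu(n)=A_2$ for every $\alpha\geq1$. So $A_2$ is the height of the inertial-range plateau.

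Given a velocity scale $U>0$, the dissipation wavenumber is
$$k_d=(U/\nu)^{1/(2\alpha-1)}.$$

## 4. Bottlenecks: Phenomenology

This Section is heuristic and is not used in the proofs. Suppose a steady layer joins $s/2$ to $-s/2$, as in Refs. [7–10]. Then $\frac12(v^2-s^2/4)=\nu\Lambda^{2\alpha-2}v_x$, and integration gives
$$\int\Big(v^2-\frac{s^2}4\Big)dx=\begin{cases}-2\nu s,&\alpha=1,\\ 0,&\alpha>1.\end{cases}$$
A viscous layer has less energy than a sharp step, but a hyperviscous layer has exactly as much. The step has energy of order $s^2/k_d$ at wavenumbers above $k_d$, and the smooth layer lacks most of it. For $\alpha>1$ this energy must therefore reappear at lower wavenumbers.

A proof must do without a steady layer. It must also resolve energies of order $1/k_d$ in a flow whose total energy is of order one. We achieve both by following the maximum of a coarse-grained potential, whose rate of change measures the subgrid stress at a shock.

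## 5. From plateau to bottleneck

For $M>0$ we introduce the length $\delta=M/k_d$ and the Lorentzian weights
$$\omega_k=\frac2\pi\,\frac{\delta}{1+\delta^2k^2},\qquad\sum_{k\ge1}\omega_k=1+O(\delta).$$
We put $\beta=\min(\alpha,3/2)$.

**Theorem 1 (sum rule).** *Let $\alpha>1$. For all $U,M>0$,*
$$\liminf_{\nu\to0}\sum_{k\ge1}\omega_kE^c_\nu(k)\ \ge\ A_2-\frac{\pi^2A_2}{M^2}-\frac{5UA_1}{\sqrt{\alpha-1}\,M^{\beta}}.\tag{4}$$

Since $\beta>1$, the errors are $o(1/M)$. Multiplying by $\pi M/2$, we obtain
$$\liminf_{M\to\infty}\ \liminf_{\nu\to0}\ k_d\sum_{k\ge1}\frac{E^c_\nu(k)-A_2}{k^2+(k_d/M)^2}\ \ge\ 0.$$
Thus the energy surplus above the plateau is at least as large as the energy deficit in the dissipation range.

If shocks are present, i.e., $A_2>0$, we define $R=A_1A_3/A_2^2$. This ratio is at least $1$, with equality when all shocks have the same strength.

**Theorem 2 (bottleneck).** *Suppose that $A_2>0$.*

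*(a) Let $\alpha>1$, $U=A_3/A_2$ and*
$$M=\max\Big\{100,\ \big(50R/\sqrt{\alpha-1}\big)^{1/(\beta-1)}\Big\}.$$
*Then, for all sufficiently small $\nu$,*
$$\max_{k_d/M^2\le n\le k_d}B_\nu(n)\ge\Big(1+\frac1{4M}\Big)A_2,\qquad \max_{k_d^{1/3}\le k\le k_d}E^c_\nu(k)\ge\Big(1+\frac1{4M}\Big)A_2 .$$

*(b) Let $\alpha=1$. Then $\limsup_{\nu\to0}B_\nu(n_\nu)\le A_2$ whenever $n_\nu\to\infty$.*

The relative overshoot in (a) depends only on $\alpha$ and $R$, and it is bounded below uniformly for $\alpha\ge2$. Our next result shows that the peak becomes arbitrarily high as $\alpha$ increases.

**Theorem 3 (growth with $\alpha$).** *There is an absolute constant $c_0>0$ such that, for $\alpha\ge2$,*
$$\liminf_{\nu\to0}\ \sup_k\ 4\pi^2k^2\langle|\hat v_k|^4\rangle^{1/2}\ \ge\ c_0\Big(\frac{A_3\,\alpha}{\ln\alpha}\Big)^{2/3}.$$

For the inviscid solution the same supremum is at most the square of the maximal total variation of $u$, which does not depend on $\alpha$.

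**Corollary 4 (ensembles and steady states).** *Let $\alpha>1$.*

*(a) Suppose the data and $W$ are random. Theorems 1 and 2(a) hold with $\langle\cdot\rangle$ including the ensemble average, provided the resulting $A_n$ are finite.*

*(b) Let $W$ be a nonzero, spatially smooth Wiener process, and let $v$ be a statistically steady solution for each $\nu$. Every sequence $\nu\to0$ has a subsequence along which $v$ converges in law to a statistically steady entropy solution with $0<A_n<\infty$. Along it, Theorems 1 and 2(a) hold for the steady-state spectra.*

## 6. Proofs

### 6.1 The inviscid limit

We need convergence to $u$ without the $L^\infty$ assumption of Ref. [12]. This auxiliary result uses known techniques. Step 1 is an interaction estimate of the kind used in Refs. [15,16], and Step 3 is the argument of De Lellis, Otto and Westdickenberg [17] with a force included.

**Proposition 5.** *For $\alpha\ge1$, as $\nu\to0$, we have $\phi\to\phi^0$ uniformly, $v\to u$ in $L^4(\mathbb T\times[0,T])$, and*
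$$\nu\langle\|v\|_\alpha^2\rangle=\frac\nu\pi\sum_{k\ge1}k^{2\alpha-2}E^c_\nu(k)\to\frac{A_3}{12}.\tag{5}$$

*Proof.* Put
$$e=\tfrac12w^2,\quad j=e+Ww,\quad q=\tfrac13w^3+We,$$
$$G=-\tfrac12W^2+\nu\Lambda^{2\alpha-2}W_x,\qquad F=wG_x-W_xe.$$
Equation (2) gives
$$\phi_t+j=G+\nu\Lambda^{2\alpha-2}w_x,\qquad e_t+q_x=F-\nu w\Lambda^{2\alpha}w.\tag{6}$$
By Gronwall's inequality,
$$\sup_t\|w\|^2+\nu\int_0^T\|w\|_\alpha^2dt\le Z^2,\qquad Z=C_W(1+\|v(0)\|).$$
Here and below, $C_W\ge1$ denotes constants that are independent of $\nu$ and grow at most exponentially with a norm of $W$. For two values $w,w'$ and a common value of $W$,
$$(w-w')(q-q')-(j-j')(e-e')=\tfrac1{12}(w-w')^4.\tag{7}$$

*Step 1: compactness.* For $0<h\le2\pi$ let $\Delta f=f(\cdot+h)-f$ and $\theta=2\phi-\phi(\cdot+h)-\phi(\cdot-h)$. By Eq. (6),
$$\frac d{dt}\int\Delta\phi\,\Delta e=\int(\Delta w\,\Delta q-\Delta j\,\Delta e)+\int(\Delta G\,\Delta e+\theta F)+\nu\int\big(\Delta e\,\Lambda^{2\alpha-2}\Delta w_x-\theta w\Lambda^{2\alpha}w\big).$$
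The first integrand equals $\frac1{12}(\Delta w)^4+\Delta W(e\,\Delta w-w\,\Delta e)$. Moreover, $\|\Delta\phi\|_\infty+\|\theta\|_\infty\le3h^{1/2}\|w\|$.

For the last integral we use the product estimate $\|fg\|_{H^a}\le C(\|f\|_\infty\|g\|_{H^a}+\|g\|_\infty\|f\|_{H^a})$, valid for $a\geq0$. It bounds that integral by
$$C\|w\|_\alpha\big(\|\theta\|_\infty\|w\|_\alpha+\|w\|_\infty\|w\|_{\alpha-1}\big).$$
Interpolation gives $\|w\|_\infty\|w\|_{\alpha-1}\le C\|w\|^{1+1/(2\alpha)}\|w\|_\alpha^{1-1/(2\alpha)}$. Integrating in time, we find
$$\iint(\Delta w)^4\le C_WZ^3\big(h^{1/2}+\nu^{1/(4\alpha)}\big)+C_Wh\iint|w|^3.\tag{8}$$
Since $w$ has zero mean, the average of $(\Delta w)^4$ over $h$ is at least $w^4$. Young's inequality then yields
$$\iint w^4\le C_WZ^3.\tag{9}$$

Now $\phi$ is bounded in $L^\infty_tH^1$, and $\phi_t$ is bounded in $L^\infty_tH^{-l}$ for large $l$. Along a subsequence, therefore, $\phi$ converges uniformly, and so does every spatial mollification of $w$. By Eqs. (8) and (9), $w$ converges in $L^4$.

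*Step 2: the limiting equations.* For smooth $\chi$, the commutator obeys $\|[\Lambda^\alpha,\chi]w\|\le C\|w\|_{\alpha-1}$. By interpolation, $\nu\int\|w\|_{\alpha-1}\|w\|_\alpha dt\to0$. Hence $\nu w\Lambda^{2\alpha}w-\nu(\Lambda^\alpha w)^2\to0$ in the sense of distributions. The limit fields, for which we keep the same letters, satisfy
$$\phi_t+j=G=-\tfrac12W^2,\qquad e_t+q_x=F-D,\tag{10}$$
where the measure $D\ge0$ is the limit of $\nu(\Lambda^\alpha w)^2$.

*Step 3: identification.* Mollifying the first equation and using Jensen's inequality shows that $\phi$ is a viscosity subsolution.

To see that it is a supersolution, let $\zeta$ be smooth and let $\phi-\zeta$ have a strict local minimum, equal to $0$, at an interior point $z$. For small $\eta>0$, let $\chi=(\eta-\phi+\zeta)_+$ near $z$ and $\chi=0$ elsewhere. Write $[\,\cdot\,]$ for the average over $\{\chi>0\}$, a set that shrinks to $z$ as $\eta\to0$.

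Since $\iint\chi_x=\iint\chi_t=0$, we have $[w]=[\zeta_x]$ and $[j]=[G-\zeta_t]$. The function $\chi$ is continuous, with $\chi_x\in L^4$ and $\chi_t\in L^2$, so we may test the second equation in (10) with it. This gives
$$\big[(w-\zeta_x)q-(j-G+\zeta_t)e\big]\le\eta\,[\,|F|\,].$$
The left side is the average of a quartic in $w$ with bounded coefficients and leading term $w^4/12$, while $|F|\le C(1+w^2)$. So $[w^4]$ remains bounded.

With an error $o(1)$ we may now replace $W$ by $W(z)$, $\zeta_x$ by $[w]$, and $G-\zeta_t$ by $[j]$. By Eq. (7), the left side becomes the average of $(w-w')^4/24$ over two independent points of $\{\chi>0\}$. The variance of $w$ therefore tends to zero. The identity $[j]=[G-\zeta_t]$ then gives $\zeta_t+\frac12(\zeta_x+W)^2=0$ at $z$.

Thus $\phi=\phi^0$, and the whole family converges. Finally, the chain rule for functions of bounded variation [14] shows that $D$ is the measure $\frac1{12}s^3dt$ on $J$. It gives no mass to the times $t_0$ and $t_1$, so Eq. (5) follows. ∎

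### 6.2 A sharp bound on the subgrid stress

Fix $\alpha>1$, $U$ and $M$. We filter with two probability densities on $\mathbb R$:
$$\rho(x)=\frac{e^{-|x|/\delta}}{2\delta},\qquad g(x)=\frac{4\pi k_d\cos^2(k_dx/2)}{(\pi^2-k_d^2x^2)^2}.$$
The second is Bohman's kernel. Its Fourier multiplier $\hat g$ is the normalised autocorrelation of $\cos(\pi k/k_d)\mathbf 1_{|k|\le k_d/2}$. Hence $\hat g$ vanishes for $|k|\ge k_d$, and $\int x^2g=\pi^2/k_d^2$.

Put $\tilde v=g*v$, $\bar v=\rho*\tilde v$ and $\Phi=\rho*g*\phi$. Filtering Eq. (2) in the usual way [18], we obtain
$$-2\Phi_t=\bar v^2+\tau-2V,\qquad \tau=\rho*g*v^2-\bar v^2,\qquad V=\nu\Lambda^{2\alpha-2}\bar v_x.\tag{11}$$
With $\tau_g=g*v^2-\tilde v^2\ge0$, we define the nonnegative density
$$p(y)=\frac1{4\delta}\int\rho(z)\big(\tilde v(y+z)-\tilde v(y)\big)^2dz+\frac{\tau_g(y)}{2\delta}.$$
For fixed $0<r<\pi$, let $P(X)=\int_{|y-X|\le r}p\,dy$ and $P_*=\int_{\mathbb T}p\,dy$.

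**Lemma 6.** *We have*
$$4\langle P_*\rangle\le\Big(1+\frac{\pi^2}{M^2}\Big)\sum_{k\ge1}\omega_kE^c_\nu(k).\tag{12}$$
*Moreover, as $\nu\to0$, uniformly in $X$ and $t$,*
$$\tau(X)\le P(X)+o(1),\qquad |V(X)|\le\gamma P(X)^{1/2}+o(1)P_*^{1/2},\tag{13}$$
*where $\gamma=2UM^{-\beta}/\sqrt{\pi(\alpha-1)}$.*

*Proof.* Parseval's identity gives
$$P_*=\frac\pi\delta\sum_{k\in\mathbb Z}\frac{\delta^2k^2+1-\hat g(k)^2}{1+\delta^2k^2}\,|\hat v_k|^2 .$$
Since $1-\hat g^2\le2(1-\hat g)\le\pi^2k^2/k_d^2$, Eq. (12) follows.

Next,
$$\tau(X)=\frac12\iint\rho(y-X)\rho(z-X)\big(\tilde v(y)-\tilde v(z)\big)^2dy\,dz+(\rho*\tau_g)(X).$$
We have $\rho\le1/(2\delta)$ and, by the triangle inequality,
$$\rho(y-X)\rho(z-X)\le\frac{\rho(y-z)}{2\delta}.\tag{14}$$
So the region $|y-X|\le r$ contributes at most $P(X)$. The rest is $O(\delta^{-1}e^{-r/\delta}\|v\|^2)$. This proves the first bound in (13).

Equality holds in Eq. (14) whenever $y$ and $z$ lie on opposite sides of $X$. Thus it loses nothing for a step at $X$, which is why we use the exponential filter.

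For the viscous term, let
$$b(y)=2\int_0^\infty\rho(z)\big(\tilde v(y)-\tilde v(y+z)\big)dz.$$
By the Cauchy-Schwarz inequality, $b^2\le8\delta p$. The multiplier that takes $\tilde v$ to $b$ is $-i\delta k/(1-i\delta k)$. Hence $V(X)=\frac1{2\pi}\int_{\mathbb T}m(X-y)b(y)dy$, where
$$m(y)=\sum_{|k|\le k_d}m_ke^{iky},\qquad m_k=-\frac UM\,\frac{|\xi|^{2\alpha-2}}{1+iM\xi},\qquad\xi=\frac k{k_d}.$$

The $m_k$, extended by zero, sample a fixed function of bounded variation. Therefore $\int|e^{iy}-1|^2|m|^2=2\pi\sum|m_k-m_{k-1}|^2=O(1)$. The region $|y-X|>r$ thus contributes $O(\delta^{1/2})P_*^{1/2}$ to $V$.

The region $|y-X|\le r$ contributes at most $\gamma_\nu P(X)^{1/2}$, where
$$\gamma_\nu^2=\frac{4\delta}\pi\sum_k|m_k|^2\ \to\ \frac{8U^2}{\pi M}\int_0^1\frac{\xi^{4\alpha-4}}{1+M^2\xi^2}\,d\xi .$$
Since $1+M^2\xi^2\ge(M\xi)^{2\beta-1}$ and $\beta\le\alpha$, the last integral is at most $M^{1-2\beta}/(2\alpha-2)$. So $\gamma_\nu\le\gamma+o(1)$. ∎

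### 6.3 The sum rule

*Proof of Theorem 1.* We localise at each shock by the blow-up method [19]. Choose a sequence $\nu\to0$ along which $\langle P_*\rangle$ attains its lower limit. By Eq. (12) we may assume that this limit is finite. We may also assume that $p\,dx\,dt$ converges weakly to a measure $\mu$ on $\mathbb T\times[t_0,t_1]$.

Let $\lambda$ be the finite measure $s\,dt$ on $J$ in this window, and let $L=3+\sup|u|$, the supremum being taken over the window. Move the origin to a point of $J$ inside the window, and put
$$Q_r=\{|x|\le Lr,\ |t|\le r\}.$$
For $\lambda$-almost every such point, $u$ blows up to a step and $\lambda(Q_r)=2r(s+o(1))$ as $r\to0$.

The function $\phi^0$ is Lipschitz there, with $\phi^0_x=u-W$ and $\phi^0_t=-u^2/2$. So, with $\kappa=c-W(0,0)$, we have uniformly on $Q_r$
$$\phi^0(x,t)-\phi^0(0,0)-\kappa x=-\frac s2|x-ct|-\Big(\frac{c^2}2+\frac{s^2}8\Big)t+o(r).\tag{15}$$

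For $|t|\le r$ define
$$\Psi(t)=\max_{|x|\le(L-1)r}\big(\Phi(x,t)-\kappa x\big).$$
Let $\epsilon$ denote any quantity that vanishes when we let $\nu\to0$ and then $r\to0$. Proposition 5 shows that $\Phi\to\phi^0$ uniformly. Equation (15) then has two consequences.

First,
$$-\frac1{2r}\int_{-r}^r2\Psi'(t)\,dt=c^2+\frac{s^2}4+\epsilon .$$

Second, for small $r$ and then small $\nu$, every maximiser $X$ is an interior point. Hence $\Phi_x(X,t)=\kappa$, and so $\bar v(X,t)=c+\epsilon$.

The function $\Psi$ is Lipschitz, and $\Psi'(t)=\Phi_t(X,t)$ wherever $\Psi$ is differentiable. By Eqs. (11) and (13), for almost every $t$,
$$-2\Psi'\le c^2+\epsilon+P(X)+2\gamma P(X)^{1/2}+o(1)P_*^{1/2},$$
where $o(1)$ refers to $\nu\to0$ at fixed $r$. Also, $P(X)\le\int_{|y|\le Lr}p\,dy$.

We average over $|t|\le r$, apply Jensen's inequality, and let $\nu\to0$. With $y_r=\mu(Q_r)/(2r)$, this yields
$$\frac{s^2}4\le y_r+2\gamma\,y_r^{1/2}+o(1)\qquad(r\to0).$$
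Either $y_r\ge s^2/4$ or $y_r^{1/2}<s/2$. In both cases $y_r\ge s^2/4-\gamma s-o(1)$. Therefore
$$\liminf_{r\to0}\frac{\mu(Q_r)}{\lambda(Q_r)}\ge\frac s4-\gamma\qquad\text{for }\lambda\text{-almost every point}.$$

The sets $Q_r$ are the balls of a fixed norm, so the Besicovitch differentiation theorem gives $\mu\ge(s/4-\gamma)\lambda$. Taking total masses, we obtain
$$4\liminf_{\nu\to0}\langle P_*\rangle\ge A_2-4\gamma A_1 .$$
Together with Eq. (12) and $8/\sqrt\pi<5$, this proves Eq. (4). ∎

### 6.4 The bottleneck

*Proof of Theorem 2(a).* The modes $k<k_d^{1/3}$ contribute $O(\delta k_d^{2/3})\to0$ to the sum in Eq. (4), because the energy is bounded. For the modes $k>k_d$, we use $\omega_k\le2/(\pi\delta k^2)$ and Eq. (5):
$$\sum_{k>k_d}\omega_kE^c_\nu(k)\le\frac{2}{\pi\delta k_d^{2\alpha}}\sum_{k\geq1}k^{2\alpha-2}E^c_\nu(k)\to\frac{A_3}{6UM}.$$
Hence, for all $U,M>0$,
$$\liminf_{\nu\to0}\sum_{k_d^{1/3}\le k\le k_d}\omega_kE^c_\nu(k)\ge A_2-\frac{\pi^2A_2}{M^2}-\frac{5UA_1}{\sqrt{\alpha-1}\,M^\beta}-\frac{A_3}{6UM}.\tag{16}$$
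With the stated $U$ and $M$, the three subtracted terms are at most $A_2/M$ times $0.1$, $0.1$ and $1/6$, respectively. The right side is thus at least $A_2(1-0.37/M)$.

On the other hand,
$$\sum_{k\le k_d}\omega_k\to\frac2\pi\arctan M\le1-\frac{0.63}M .$$
Since $(1-0.37/M)/(1-0.63/M)\ge1+0.26/M$, the claim for $E^c_\nu$ follows.

For the running mean, let $n_0=\lceil k_d/M^2\rceil$ and $B=\max_{n_0\le n\le k_d}B_\nu(n)$. Then $\sum_{k\le n}E^c_\nu(k)\le B\max(n,n_0)$ for all $n\le k_d$. The weights decrease, so summation by parts gives
$$\sum_{k\le k_d}\omega_kE^c_\nu(k)\le B\Big(n_0\omega_1+\sum_{n_0<k\le k_d}\omega_k\Big).$$
The bracket tends to $\frac2\pi\big(M^{-1}-\arctan M^{-1}+\arctan M\big)$. For $M\ge100$ this is again at most $1-0.63/M$, and we conclude as before. ∎

*Proof of Theorem 2(b).* Let $d_n(x)=n^{-1}\sum_{k=1}^n\cos kx$. Then
$$B_\nu(n)=\Big\langle\iint d_n(x-y)\,v_x(x)\,v_x(y)\,dx\,dy\Big\rangle .$$
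By Eq. (3), $v_x\le K$ in the window, with $K>0$ independent of $\nu$. Hence $|v_x|\le\sigma_\nu=2K-v_x$.

For each $t$, the positive measures $\sigma_\nu$ have mass $4\pi K$ and converge weakly to $\sigma=2K-u_x$. The atoms of $\sigma$ are the shock strengths. Also, $|d_n|\le1$, and $d_n\to0$ uniformly away from the origin.

The upper limit of the double integral is therefore at most $(\sigma\otimes\sigma)\{|x-y|\le\eta\}$ for every $\eta>0$. As $\eta\to0$, this tends to $\sum s^2$. The double integral is uniformly bounded, so we may average over $t$ by Fatou's lemma. ∎

### 6.5 Large dissipativity

*Proof of Theorem 3.* In this proof $C$ denotes absolute constants. Suppose that $\sup_k\langle|k\hat v_k|^4\rangle^{1/4}\le H$ along a sequence $\nu\to0$, with $H>0$. It suffices to show that $A_3\le CH^3\ln\alpha/\alpha$.

Put $Y=H\ln\alpha$ and $n=\lceil(Y/\nu)^{1/(2\alpha-1)}\rceil$. Split $v=v_<+v_>$ into the modes $|k|\le n$ and $|k|>n$. By the proof of Proposition 5, we can choose a smooth $\chi(t)\in[0,1]$, supported in $(t_0,t_1)$, such that $\lim\nu\langle\chi\|v\|_\alpha^2\rangle\ge A_3/24$. Define
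$$D_<=\nu\sum_{|k|\le n}|k|^{2\alpha}\langle\chi|\hat v_k|^2\rangle,\qquad D_>=\nu\sum_{|k|>n}|k|^{2\alpha}\langle\chi|\hat v_k|^2\rangle .$$
For the low modes,
$$D_<\le2\nu H^2\sum_{k=1}^nk^{2\alpha-2}\to\frac{2H^2Y}{2\alpha-1}.$$

For the high modes, multiply the equation for $w$ by $\chi w_>$ and integrate. The term containing $\chi'$ tends to zero because $w$ converges strongly in $L^2$ and $n\to\infty$. The terms containing $W_>$ tend to zero because $W$ is smooth in $x$. Thus
$$2\pi D_>=-\Big\langle\chi\int v_>\big(v_<+\tfrac12v_>\big)\partial_xv_<\Big\rangle+o(1),$$
and so
$$D_>\le\sum_{|k|>n}\Big\langle\chi|\hat v_k|\sum_{|l|\le n}|l\hat v_l||\hat v_{k-l}|\Big\rangle+o(1).$$

For $|k|=n+a$, the root-mean-square value of the inner sum is at most
$$H^2\sum_{|l|\le n}|k-l|^{-1}\le H^2\big[1+\ln(1+2n/a)\big].$$
We apply the Cauchy-Schwarz inequality and compare the sum over $a$ with an integral:
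$$D_>\le D_>^{1/2}H^2\Big(\frac2Y\int_0^\infty\frac{[1+\ln(1+2/y)]^2}{(1+y)^{2\alpha}}\,dy\Big)^{1/2}+o(1).$$
Substituting $y=z/\alpha$ and using $(1+z/\alpha)^{2\alpha}\ge(1+z/2)^4$ bounds the integral by $C\ln^2\alpha/\alpha$. Adding the two parts, we find
$$A_3\le\frac C\alpha\Big(H^2Y+\frac{H^4\ln^2\alpha}Y\Big)=\frac{2CH^3\ln\alpha}\alpha .\qquad∎$$

### 6.6 Random flows

*Proof of Corollary 4.* (a) Equations (4) and (16) hold in each realisation for deterministic $U$ and $M$. Their left sides involve nonnegative sums, and their right sides are linear in the $A_n$. By Fatou's lemma they hold for the ensemble averages. The remaining steps in the proof of Theorem 2(a) are unchanged.

(b) By Itô's formula, a steady state has finite moments of $\|v\|$, and
$$\nu\,\mathbb E\|v\|_\alpha^2=\varepsilon:=\tfrac12\mathbb E\|W(1)\|^2>0.$$
The constant $C_W$ in Eq. (9) is independent of $v(0)$ and has finite moments by Fernique's theorem. Stationarity therefore gives $\mathbb E\|v\|^4\le C(1+\mathbb E\|v\|^3)$. So $\mathbb E\|v\|^4$ is bounded uniformly in $\nu$.

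It follows that $(v(0),\|v(0)\|)$ is tight in $H^{-1}\times\mathbb R$. By Skorokhod's theorem we can realise a subsequence of the data so that it converges weakly in $L^2$ almost surely and is independent of a common $W$. Proposition 5 then gives convergence to an entropy solution, which inherits stationarity.

Equation (3) shows that the $A_n$ are finite. The time-averaged dissipation is at most $C_W(1+\|v(0)\|^2)$, so it is uniformly integrable. Equation (5) then gives $A_3=12\varepsilon>0$, and hence $A_1,A_2>0$. Now apply (a). ∎

## 7. Conclusions

We have shown that every Burgers flow with shocks develops a bottleneck under hyperviscosity of any order $\alpha>1$. The effect survives the limit of infinite Reynolds number and is absent for $\alpha=1$. Its cause is an energy balance: a shock fixes the subgrid stress, and for $\alpha>1$ the hyperviscous term is too weak at the filter scale to make up for the energy missing from the dissipation range.

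Our results have some limitations. The overshoot guaranteed by Theorem 2 is small, and we have not optimised it. We have proved the sum rule only as an inequality. Theorem 3 concerns the root-mean-square modal energy rather than its mean, and we do not claim that its exponent is optimal. Finally, we take $\nu\to0$ at fixed $\alpha$, so our results do not address the thermalisation that occurs when $\alpha\to\infty$ at fixed cutoff [3,6].
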